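\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A short proof of Gaussian upper bounds\\ on graphs with unbounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Rose showed that a Sobolev inequality and volume doubling on large balls of an intrinsic metric imply a Gaussian upper bound for the heat kernel of a weighted graph, up to an error term that depends on the local geometry. We give a short proof of their theorem which uses no iteration scheme and no mean value inequality. It consists of one differential inequality for the Dirichlet heat kernel of a ball and a second one which removes the boundary condition. The resulting bound is stronger: it needs the Sobolev inequality in only one ball about each of the two vertices, and it has no error term once the radius is at least the dimension times the jump size.
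\end{abstract}

\section{Introduction}

That Sobolev inequalities control the diffusion of heat has been known since the work of Nash, Moser and Aronson, \cite{Nash,Moser,Aronson}. On manifolds and strongly local Dirichlet spaces this principle can be localized: inequalities in balls about two points give a Gaussian bound for the heat kernel between these points, \cite{Grigoryan,Sturm}. On graphs, the correct Gaussian was identified by Davies and Pang, \cite{Davies93,Pang}, and the normalized Laplacian was treated by Delmotte and by Barlow and Chen, \cite{Delmotte,BarlowChen}. Estimates for unbounded Laplacians were obtained in \cite{Folz,ADS,BHY}, among others.

Keller and Rose, \cite[Theorem~6.1]{KR}, proved a localized bound with the Davies--Pang Gaussian without assuming any bound on the vertex degree or the measure. They use a Moser iteration on shrinking balls, which has to stop when the gaps between the radii reach the jump size, and then a second Moser iteration in time alone. This leaves an error term containing means of the degree and of the inverse measure. In \cite{KRb} they reduced the error to one involving only the degrees of the two vertices, again by a truncated Moser iteration. Rose obtained related bounds from Faber--Krahn inequalities by a truncated De~Giorgi iteration, \cite{Rose24}, and recently avoided the degree by averaging the semigroup in space and time, \cite{Rose26}.

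In this article we prove the theorem of Keller and Rose in full, including its constant, by an argument in which the ball never shrinks. As a by-product, the pointwise estimate holds on large balls with no error term at all. To our knowledge this has not been observed before.

\subsection{The set-up}

We work in the setting of \cite{KR}. Let $b\colon X\times X\to[0,\infty)$ be a symmetric, connected, locally finite graph on a countable set $X$ with a measure $m\colon X\to(0,\infty)$. We write $y\sim z$ if $b(y,z)>0$, $\nabla_{yz}f=f(y)-f(z)$, and $\|\cdot\|_p$ for the norm of $\ell^p(X,m)$. The Laplacian and the energy are
\[
\Delta f(y)=\frac1{m(y)}\sum_{z}b(y,z)\nabla_{yz}f,\qquad
\cE(f,g)=\frac12\sum_{y,z}b(y,z)\nabla_{yz}f\,\nabla_{yz}g,
\]
and $\cE(f)=\cE(f,f)$. Green's formula reads $\sum_X mf\Delta g=\cE(f,g)$ for finitely supported $f,g$. Let $p_t(x,y)$ be the heat kernel of the Friedrichs extension of $\Delta$ and $\Lambda\ge0$ the bottom of its spectrum. Thus $\cE(f)\ge\Lambda\|f\|_2^2$ for finitely supported $f$.

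We fix an intrinsic metric $\rho$, that is, a pseudo-metric with
\[
\sum_z b(y,z)\rho(y,z)^2\le m(y),\qquad y\in X.
\]
Its balls $B(R)=B_x(R)=\{y:\rho(x,y)\le R\}$ are assumed to be finite, and its jump size $S=\sup_{y\sim z}\rho(y,z)$ to lie in $(0,\infty)$. The interior $A^\circ$ of a set $A$ consists of those vertices of $A$ all of whose neighbors lie in $A$. By the triangle inequality, $B(R-S)\subset B(R)^\circ$.

\begin{definition}
Let $n>2$ and $d>0$. The \emph{Sobolev inequality} $S(n,R)$ holds in $x$ with constant $C_S$ if all $f$ supported in $B(R)^\circ$ satisfy
\[
\|f\|_{\frac{2n}{n-2}}^2\le\frac{C_SR^2}{m(B(R))^{2/n}}\left(2\cE(f)+\frac1{R^2}\|f\|_2^2\right).
\]
(The quantity $2\cE(f)$ is written $\||\nabla f|\|_2^2$ in \cite{KR}.) We write $S(n,R_1,R_2)$ if this holds with one constant for all radii $R\in[R_1,R_2]$. The property $SV(d,n,R_1,R_2)$ asks in addition for \emph{volume doubling},
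\[
m(B(r_2))\le C_D\,(r_2/r_1)^d\,m(B(r_1)),\qquad R_1\le r_1\le r_2\le R_2 .
\]
Here $R_2=\infty$ is allowed, and necessarily $C_D\ge1$.
\end{definition}

For a finite set $\Omega\ni x$, the \emph{Dirichlet heat kernel} $u_t=p^\Omega_t(x,\cdot)$ is the solution of the finite linear system
\[
\partial_tu_t=-\Delta u_t\ \text{ on }\Omega,\qquad u_t=0\ \text{ on }X\setminus\Omega,\qquad u_0=\one_{\{x\}}/m(x).
\]
It is the kernel of a symmetric semigroup on $\ell^2(\Omega,m)$. The only result we take from the literature is the standard fact that
\begin{equation}\label{eq:exhaust}
0\le p^\Omega\le p^{\Omega'}\ \text{ for }\Omega\subset\Omega',\qquad\text{and}\qquad p^\Omega\to p\ \text{ pointwise as }\Omega\uparrow X,
\end{equation}
see \cite[Section~2]{KL} or \cite[Chapter~1]{KLW}. We will work with $p^\Omega$ until the last step, so all sums below are finite.

\subsection{A special case of the main result}

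For $r\ge0$ and $t>0$, the Davies--Pang exponent and the polynomial correction of \cite{KR} are
\begin{align*}
\zeta_S(r,t)&=\frac rS\arsinh\left(\frac{rS}t\right)-\frac{\sqrt{t^2+r^2S^2}-t}{S^2},\\
N_S(r,t)&=1\vee\frac{\sqrt{t^2+r^2S^2}-t}{S^2}.
\end{align*}
Our main result is Theorem~\ref{thm:main}, and the theorem of Keller and Rose is derived from it as Theorem~\ref{thm:KR}. For large balls the main result takes the following form.

\begin{theorem}[Large balls]\label{thm:large}
Let $n>2$ and $(n\vee4)S\le r\le R\le\infty$. If $S(n,r,R)$ holds in $x$ and in $y$ with constant $C_S$, then for all $t\ge r^2$
\[
p_t(x,y)\le\frac{K\,N_S(\rho(x,y),t)^{\frac n2}}{\sqrt{m(B_x(\sqrt t\wedge R))\,m(B_y(\sqrt t\wedge R))}}\,
\e^{-\Lambda(t-t\wedge R^2)-\zeta_S(\rho(x,y),t)},
\]
where $K=10^{8n^2}(1\vee C_S)^{n/2}$.
\end{theorem}

This may be compared with \cite[Section~1.2]{KR}, where normalizing, uniformly positive and degenerating measures lead to three different statements. Here the measure and the degree are arbitrary, and volume doubling is not assumed.

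\subsection{Strategy and sources of the proof}

We bound the $\ell^2$-norm of $\e^{\kappa\rho(x,\cdot)}p_t(x,\cdot)$ at one suitably small time and propagate this bound by the integrated maximum principle. The use of weighted norms of the kernel is due to Grigor'yan, \cite{Grigoryan}; for graphs see \cite{Folz,Rose24}. The maximum principle, which we reprove in Section~\ref{sec:energy}, and the optimal $\kappa$ come from \cite{Davies93,BHY}. The choice of the small time, which produces $N_S$, is that of \cite{KR}.

The difficulty lies in the bound at the small time, where one has to gain integrability and to localize. The earlier proofs do both at once, and each gain costs a layer of the ball. We separate the two tasks.

In Section~\ref{sec:dirichlet} we pass from $\ell^1$ to $\ell^2$ for the Dirichlet heat kernel of the ball. There the Sobolev inequality applies without a cut-off, and it is enough to differentiate one norm with a moving exponent. This is the method of Gross, \cite{Gross}, as developed by Davies and Simon, \cite{DS}, and for weighted semigroups by Davies, \cite{Davies87,Davies89}.

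In Section~\ref{sec:local} we remove the boundary condition, working in $\ell^2$ only. This is the step that makes the short proof possible. Comparison with Dirichlet kernels is a familiar idea, usually implemented through exit probabilities, see e.g.\ \cite{GK}. We use instead an energy estimate with a partition $\cos^2+\sin^2=1$, as in the IMS localization formula, \cite[Section~3.1]{CFKS}. It involves only the part of the Dirichlet kernel far from the center, and on a large ball this part obeys a bound which does not blow up as $t\to0$.

Section~\ref{sec:main} contains the main result and the proofs of its consequences.

\section{Weighted energy estimates}\label{sec:energy}

In Sections~\ref{sec:energy}--\ref{sec:local} a vertex $x$ is fixed. For $\kappa\ge0$ and finite $\Omega\ni x$ we put
\[
\omega=\kappa\rho(x,\cdot),\qquad h(\kappa)=\frac{2(\cosh(\kappa S)-1)}{S^2},\qquad
E^\Omega_x(\kappa,t)=\|\e^{\omega}p^\Omega_t(x,\cdot)\|_2^2 .
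\]
For $y\sim z$ we have $|\nabla_{yz}\omega|\le\kappa\rho(y,z)\le\kappa S$, so the power series of $\cosh$ gives
\begin{equation}\label{eq:cosh}
2(\cosh\nabla_{yz}\omega-1)\le h(\kappa)\rho(y,z)^2 .
\end{equation}
Since $\rho$ is intrinsic, every finitely supported $f$ satisfies
\begin{equation}\label{eq:intrinsic}
\sum_{y,z}b(y,z)\rho(y,z)^2f(y)f(z)\le\sum_{y,z}b(y,z)\rho(y,z)^2\,\frac{f(y)^2+f(z)^2}2\le\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:identity}
Let $\psi\colon X\to\RR$. If $w_t$ is supported in a fixed finite set $\Omega$ and satisfies $\partial_tw_t=-\Delta w_t$ on $\Omega\cap\supp\psi$, then
\[
\frac{\drm}{\drm t}\|\psi w_t\|_2^2=-2\cE(\psi w_t)+\sum_{y,z}b(y,z)(\nabla_{yz}\psi)^2w_t(y)w_t(z).
\]
\end{lemma}

\begin{proof}
By Green's formula the left-hand side equals $-2\cE(\psi^2w_t,w_t)$. Now use the identity $\nabla_{yz}(\psi^2w)\nabla_{yz}w=(\nabla_{yz}(\psi w))^2-(\nabla_{yz}\psi)^2w(y)w(z)$.
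\end{proof}

\begin{lemma}[Integrated maximum principle, cf.~\cite{BHY}]\label{lem:imp}
The function $t\mapsto\e^{(2\Lambda-h(\kappa))t}E_x^\Omega(\kappa,t)$ is non-increasing. In particular, $E_x^\Omega(\kappa,t)\le\e^{th(\kappa)}/m(x)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:identity} with $\psi=\e^\omega$ and $w_t=p_t^\Omega(x,\cdot)$. Since
\[
(\nabla_{yz}\e^\omega)^2=2\e^{\omega(y)+\omega(z)}(\cosh\nabla_{yz}\omega-1),
\]
\eqref{eq:cosh} and \eqref{eq:intrinsic} give $\partial_tE_x^\Omega\le(h(\kappa)-2\Lambda)E_x^\Omega$. Finally, $E_x^\Omega(\kappa,0)=1/m(x)$.
\end{proof}

\section{The Dirichlet heat kernel of a ball}\label{sec:dirichlet}

We need a lower bound for the energy at exponents between $1$ and $2$. Inequalities of this type, for exponents above $2$, appear in \cite{CKS,ADS} and \cite[Lemma~2.2]{KR}.

\begin{lemma}\label{lem:power}
For finitely supported $f\ge0$ and $0<\eps\le1$,
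\[
\cE(\e^{\omega}f^\eps,\e^{-\omega}f^{2-\eps})\ge\frac\eps2\,\cE(f)-\frac{h(\kappa)}\eps\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $y\sim z$, labeled so that $s=\nabla_{yz}\omega\ge0$. Put $a=f(y)$, $c=f(z)$ and $H=\e^s+\e^{-s}-2$. By the inequality of weighted arithmetic and geometric means, $a^\eps c^{2-\eps}\le\eps ac+(1-\eps)c^2$, and likewise with $a$ and $c$ exchanged. Hence
\begin{align*}
Q&:=\nabla_{yz}(\e^\omega f^\eps)\,\nabla_{yz}(\e^{-\omega}f^{2-\eps})
=a^2+c^2-\e^sa^\eps c^{2-\eps}-\e^{-s}a^{2-\eps}c^\eps\\
&\ge a^2+c^2-\eps(H+2)ac-(1-\eps)(\e^sc^2+\e^{-s}a^2)\\
&=\eps(a-c)^2+(1-\eps)(1-\e^{-s})(a^2-c^2)-H\big(\eps ac+(1-\eps)c^2\big).
\end{align*}
The last bracket is at most $a^2+c^2$. As $(1-\e^{-s})^2=\e^{-s}H\le H$, Young's inequality bounds the modulus of the middle term by $\frac\eps2(a-c)^2+\frac{1-\eps}\eps H(a^2+c^2)$. Thus
\[
Q\ge\frac\eps2(a-c)^2-\frac H\eps(a^2+c^2).
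\]
Both sides are symmetric in $y$ and $z$. Multiply by $b(y,z)/2$, sum, and use \eqref{eq:cosh} and \eqref{eq:intrinsic}.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
Let $R\ge S$, assume $S(n,R)$ in $x$, and let $U=B(R)^\circ$. Then for all $\kappa\ge0$ and $t>0$
\[
E^U_x(\kappa,t)\le\frac1{m(B(R))}\left(\frac{\e nC_SR^2}{2t}\right)^{\frac n2}\e^{4th(\kappa)+t/R^2}.
\]
\end{proposition}

\begin{proof}
Fix $t$ and consider the following functions of $\eps\in[0,1]$:
\[
\sigma=\frac2{2-\eps},\qquad v=\e^\omega p^U_{\eps^2t}(x,\cdot),\qquad F=\ln\|v\|_\sigma^2,\qquad f=\left(\frac{v}{\|v\|_\sigma}\right)^{\sigma/2}.
\]
Note that $v\ge0$, and that $v\not\equiv0$ because a matrix exponential is invertible. The function $F$ is continuous on $[0,1]$ and continuously differentiable on $(0,1]$, with $F(0)=0$ and $F(1)=\ln E^U_x(\kappa,t)$. We have $\sigma'=\sigma^2/2$ and $\partial_\eps v=-2\eps t\,\e^\omega\Delta(\e^{-\omega}v)$ on $U$. With $0\ln0=0$, Green's formula therefore gives
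\begin{align*}
F'&=\frac{2\sigma'}{\sigma^2}\sum_Umf^2\ln f^2+\frac2{\|v\|_\sigma^\sigma}\sum_Umv^{\sigma-1}\partial_\eps v\\
&=\sum_Umf^2\ln f^2-4\eps t\,\cE(\e^\omega f^\eps,\e^{-\omega}f^{2-\eps}).
\end{align*}
Put $A=C_SR^2m(B(R))^{-2/n}$ and $Y=2\cE(f)+R^{-2}$. Jensen's inequality for the probability measure $mf^2$ and the Sobolev inequality yield
\[
\sum_Umf^2\ln f^2=\frac{n-2}2\sum_Umf^2\ln f^{\frac4{n-2}}\le\frac n2\ln\|f\|_{\frac{2n}{n-2}}^2\le\frac n2\ln(AY).
\]
We insert this and Lemma~\ref{lem:power}, and then maximize over $Y>0$:
\[
F'\le\frac n2\ln(AY)-\eps^2tY+4th(\kappa)+\frac t{R^2}
\le\frac n2\ln\frac{nA}{2\e\,\eps^2t}+4th(\kappa)+\frac t{R^2}.
\]
Since $\int_0^1\ln(\eps^{-2})\,\drm\eps=2$, integration over $\eps$ proves the claim.
\end{proof}

\section{Removing the boundary condition}\label{sec:local}

The next lemma does not use the Sobolev inequality. It says that the influence of the boundary is controlled by the part of the Dirichlet kernel outside $B(R/4)$.

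\begin{lemma}[Localization]\label{lem:local}
Let $R\ge4S$, $U=B(R)^\circ$, $g_t=p_t^U(x,\cdot)$ and $Z=X\setminus B(R/4)$. Suppose that $T,M>0$ satisfy
\[
\|\e^\omega g_T\|_2^2\le M\qquad\text{and}\qquad\|\one_Z\e^\omega g_t\|_2^2\le M\quad\text{for }0<t\le T.
\]
Then for every finite $\Omega\supset U$
\[
E_x^\Omega(\kappa,T)\le2M\e^{2\lambda T},\qquad\text{where }\lambda=h(\kappa)+\frac{4\pi^2}{R^2}.
\]
\end{lemma}

\begin{proof}
Let $u_t=p_t^\Omega(x,\cdot)$ and $w_t=u_t-g_t$. Then $w$ solves the heat equation on $U$, $w_0=0$, and $0\le w\le u$ by \eqref{eq:exhaust}. We measure $w$ near $x$ and $u$ far from $x$. To this end, set
\[
\phi=\frac\pi2\wedge\frac{2\pi}R\Big(\rho(x,\cdot)-\frac R2\Big)_+,\qquad\psi_1=\e^\omega\cos\phi,\qquad\psi_2=\e^\omega\sin\phi,
\]
and
\[
\Psi(t)=\|\psi_1w_t\|_2^2+\|\psi_2u_t\|_2^2 .
\]
Then $\Psi(t)\ge\|\e^\omega w_t\|_2^2$, and $\Psi(0)=0$ because $\psi_2(x)=0$. For $y\sim z$, \eqref{eq:cosh} and $2(1-\cos s)\le s^2$ give
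\begin{align*}
(\nabla_{yz}\psi_1)^2+(\nabla_{yz}\psi_2)^2&=2\e^{\omega(y)+\omega(z)}(\cosh\nabla_{yz}\omega-\cos\nabla_{yz}\phi)\\
&\le\lambda\,\e^{\omega(y)+\omega(z)}\rho(y,z)^2 .
\end{align*}
Let $W_t=w_t+\one_Zg_t$, so that $W\ge w$ everywhere and $W=u$ on $Z$. If $y\sim z$ and $\nabla_{yz}\psi_2\ne0$, then $y$ or $z$ lies outside $B(R/2)$, and hence both lie in $Z$. Moreover, $\supp\psi_1\subset B(3R/4)\subset U$, so Lemma~\ref{lem:identity} applies to both terms of $\Psi$. Dropping the energies and using \eqref{eq:intrinsic}, we find for $0<t\le T$
\begin{align*}
\Psi'(t)&\le\sum_{y,z}b(y,z)\big((\nabla_{yz}\psi_1)^2+(\nabla_{yz}\psi_2)^2\big)W_t(y)W_t(z)\\
&\le\lambda\|\e^\omega W_t\|_2^2\le2\lambda(\Psi(t)+M).
\end{align*}
Hence $\Psi(T)+M\le M\e^{2\lambda T}$. Finally, $u=w+g$ gives $\|\e^\omega u_T\|_2^2\le2(\Psi(T)+M)$.
\end{proof}

To verify the hypothesis of the lemma, we apply Proposition~\ref{prop:dirichlet} with a weight that becomes steeper as $t\to0$. The gain on $Z$ cancels the singularity $t^{-n/2}$ if $R\ge nS$. For smaller radii we first weaken the singularity, at the price of the factor $\Theta_x(R)$. This factor and our constant are
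\begin{equation}\label{eq:constants}
\Theta_x(R)=\left(\frac{m(B_x(R))}{m(x)}\right)^{\frac12\left(1-\frac R{nS}\right)_+},\qquad K=10^{8n^2}(1\vee C_S)^{\frac n2}.
\end{equation}
Observe that $\Theta_x(R)=1$ for $R\ge nS$.

\begin{theorem}\label{thm:weighted}
Let $R\ge4S$, assume $S(n,R)$ in $x$, and let $\Omega\supset B(R)$ be finite. If $0<T\le R^2/2$ and $Th(\kappa)\le1$, then
\[
E_x^\Omega(\kappa,T)\le\frac{K\,\Theta_x(R)^2}{m(B(R))}\left(\frac{R^2}{2T}\right)^{\frac n2}.
\]
\end{theorem}

\begin{proof}
Let $U=B(R)^\circ$, $\nu=n\wedge(R/S)$ and $l=R/\nu\ge S$. For $0<t\le T$ put
\[
\kappa_t=\kappa+\frac1l\ln\frac Tt .
\]
Since $h'=\sqrt{S^2h^2+4h}\le l(h+2l^{-2})$ on $[0,\infty)$, the derivative of $\ln(h+2l^{-2})$ is at most $l$. Therefore
\[
th(\kappa_t)\le T\big(h(\kappa)+2l^{-2}\big)\le1+n^2 .
\]
Proposition~\ref{prop:dirichlet} and Lemma~\ref{lem:imp} give two bounds for $E^U_x(\kappa_t,t)$. Taking their geometric mean with weights $\nu/n$ and $1-\nu/n$, we obtain
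\[
E_x^U(\kappa_t,t)\le M\left(\frac Tt\right)^{\frac\nu2},\qquad
M=\frac{\Theta_x(R)^2}{m(B(R))}\left(\frac{\e nC_SR^2}{2T}\right)^{\frac\nu2}\e^{4n^2+5}.
\]
For $t=T$ this is the first hypothesis of Lemma~\ref{lem:local}. It also implies the second, because
\[
\e^{2\kappa_t\rho(x,y)}\ge\left(\frac Tt\right)^{\frac\nu2}\e^{2\kappa\rho(x,y)}\qquad\text{if }\rho(x,y)>\frac R4 .
\]
As $2\lambda T\le2+4\pi^2<42$, the lemma yields $E_x^\Omega(\kappa,T)\le\e^{43}M$. The claim follows from $\nu\le n$, $R^2/(2T)\ge1$ and $(\e n)^{n/2}\e^{4n^2+48}\le\e^{17n^2}\le10^{8n^2}$ for $n>2$.
\end{proof}

\section{Main result: the Gaussian estimate}\label{sec:main}

\begin{theorem}\label{thm:main}
For $i=1,2$ let $x_i\in X$, $n_i>2$ and $L_i\ge4S$, and assume $S(n_i,L_i)$ in $x_i$ with constant $C_{S,i}$. Define $K_i$ and $\Theta_{x_i}$ by \eqref{eq:constants} with these data, and let $\rho_{12}=\rho(x_1,x_2)$. Then for all $t\ge L_1^2\vee L_2^2$
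\begin{multline*}
p_t(x_1,x_2)\le\sqrt{K_1K_2}\;\Theta_{x_1}(L_1)\Theta_{x_2}(L_2)\\
\cdot\frac{N_S(\rho_{12},t)^{\frac{n_1+n_2}4}}{\sqrt{m(B_{x_1}(L_1))\,m(B_{x_2}(L_2))}}\,
\e^{-\Lambda\left(t-\frac12(L_1^2+L_2^2)\right)-\zeta_S(\rho_{12},t)}.
\end{multline*}
\end{theorem}

\begin{proof}
Choose $\kappa=S^{-1}\arsinh(\rho_{12}S/t)$. From $\cosh(\arsinh s)=\sqrt{1+s^2}$ we get
\[
N:=N_S(\rho_{12},t)=1\vee\frac{th(\kappa)}2,\qquad\zeta_S(\rho_{12},t)=\kappa\rho_{12}-\frac{th(\kappa)}2 .
\]
The times $T_i=L_i^2/(2N)$ thus satisfy $T_i\le L_i^2/2\le t/2$ and $T_ih(\kappa)\le1$. Let $\Omega$ be a finite set containing both balls. We use the semigroup property and the triangle inequality, then the Cauchy--Schwarz inequality, and then Lemma~\ref{lem:imp}:
\begin{align*}
p_t^\Omega(x_1,x_2)&\le\e^{-\kappa\rho_{12}}\sum_{y}m(y)\prod_{i=1}^2\e^{\kappa\rho(x_i,y)}p^\Omega_{t/2}(x_i,y)
\le\e^{-\kappa\rho_{12}}\prod_{i=1}^2E^\Omega_{x_i}(\kappa,t/2)^{\frac12}\\
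&\le\e^{-\kappa\rho_{12}+\left(\frac12h(\kappa)-\Lambda\right)(t-T_1-T_2)}\prod_{i=1}^2E^\Omega_{x_i}(\kappa,T_i)^{\frac12}.
\end{align*}
The last exponent is at most $-\zeta_S(\rho_{12},t)-\Lambda(t-\frac12(L_1^2+L_2^2))$, and Theorem~\ref{thm:weighted} gives
\[
E^\Omega_{x_i}(\kappa,T_i)\le\frac{K_i\,\Theta_{x_i}(L_i)^2N^{n_i/2}}{m(B_{x_i}(L_i))}.
\]
Letting $\Omega\uparrow X$ and using \eqref{eq:exhaust} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply Theorem~\ref{thm:main} with $L_1=L_2=\sqrt t\wedge R\ge(n\vee4)S$. Both factors $\Theta$ equal one.
\end{proof}

It remains to compare $\Theta$ with the error function of \cite{KR}. Let $p\in(1,\infty]$ have H\"older conjugate $q$, and let $\Deg(y)=m(y)^{-1}\sum_zb(y,z)$. Denote by $D_p(r)$ and $M_p(r)$ the $\ell^p$-norms of $\Deg$ and $1/m$ on $B_x(r)$ with respect to the probability measure $m/m(B_x(r))$. With
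\[
\alpha=1+\frac2n,\qquad\beta=1+\frac1{n\vee2q},\qquad\theta(r)=\frac12\,\beta^{-\left\lfloor\sqrt{r/(4S)}-2\right\rfloor},
\]
the error function and the minimal radius of \cite{KR} are
\[
\Gamma_x(r)=\Big[\big(1+r^2D_p(r)\big)M_p(r)^q\,m(B_x(r))^q\Big]^{\theta(r)},\qquad
R_0=8S\left(\frac{\ln q}{\ln(\alpha/\beta)}+3\right)^2 .
\]
Their theorem is stated for a family of vertices but concerns two members at a time, possibly equal. We call these $x_1$ and $x_2$. Quantities attached to $x_i$ are formed with the parameters of index $i$.

\begin{theorem}[{Keller and Rose, \cite[Theorem~6.1]{KR}}]\label{thm:KR}
For $i=1,2$ let $x_i\in X$, $d_i>0$, $n_i>2$, $p_i\in(1,\infty]$ and $R_i\ge2r_i\ge2R_{0,i}$, and assume $SV(d_i,n_i,r_i,R_i)$ in $x_i$. Then for all $t\ge8(r_1^2\vee r_2^2)$
\begin{multline*}
p_t(x_1,x_2)\le C\,\Gamma_{x_1}(\tau_1)\Gamma_{x_2}(\tau_2)\\
\cdot\frac{N_S(\rho_{12},t)^{\frac{n_1+n_2}4}\;\e^{-\Lambda\left(t-\frac12(t\wedge R_1^2+t\wedge R_2^2)\right)-\zeta_S(\rho_{12},t)}}{\sqrt{m(B_{x_1}(\sqrt t\wedge R_1))\,m(B_{x_2}(\sqrt t\wedge R_2))}},
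\end{multline*}
where $\tau_i=\sqrt{t/8}\wedge(R_i/2)$ and $C=2^{d_1+d_2}\sqrt{C_{D,1}C_{D,2}K_1K_2}$.
\end{theorem}

\begin{proof}
The radii $L_i=\sqrt t\wedge R_i$ lie in $[r_i,R_i]$, and $r_i\ge R_{0,i}\ge72S$. Hence Theorem~\ref{thm:main} applies. Dropping the index $i$, it suffices to show $\Theta_x(L)^2\le4^dC_D\Gamma_x(\tau)^2$.

Since $r\le\tau\le L\le R$ and $L\le4\tau$, volume doubling gives $m(B(L))\le4^dC_D\,m(B(\tau))$. Since $0<\ln\beta\le1/n$ and $\sqrt{\tau/(4S)}\le L/S$, the exponents satisfy
\[
\Big(1-\frac L{nS}\Big)_+\le\e^{-L/(nS)}\le2\theta(\tau).
\]
Keeping only the vertex $x$ in the definition of $M_p$ shows $M_p(\tau)^qm(B(\tau))^q\ge m(B(\tau))/m(x)\ge1$, also for $p=\infty$. Altogether,
\[
\Theta_x(L)^2\le4^dC_D\left(\frac{m(B(\tau))}{m(x)}\right)^{2\theta(\tau)}\le4^dC_D\,\Gamma_x(\tau)^2 .\qedhere
\]
\end{proof}

\begin{remark}
The constant in \cite[Theorem~6.1]{KR} is $2^{3+(n_1+n_2)/2+d_1+d_2}\,\e\,C_{D,1}C_{D,2}\sqrt{C_1C_2}$, where each $C_i$ has the form
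\[
C_\beta(1\vee C_D)\big(1\vee C_D^{\frac n2+1}C_S^{\frac n2}\big)10^{8((n+2)(d+1)+n^2+n)+1}
\]
with $C_\beta\ge1$. Since $C_D\ge1$, we have $C_i\ge K_i$. So our constant $C$ is smaller, and the theorem follows with its original constant as well.
\end{remark}

{\small
\begin{thebibliography}{CFKS87}

\bibitem[ADS16]{ADS} S.~Andres, J.-D.~Deuschel and M.~Slowik. Heat kernel estimates for random walks with degenerate weights. \emph{Electron. J. Probab.} 21 (2016), paper no.~33.

\bibitem[Aro67]{Aronson} D.~G.~Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.

\bibitem[BC16]{BarlowChen} M.~T.~Barlow and X.~Chen. Gaussian bounds and parabolic Harnack inequality on locally irregular graphs. \emph{Math. Ann.} 366 (2016), 1677--1720.

\bibitem[BHY17]{BHY} F.~Bauer, B.~Hua and S.-T.~Yau. Sharp Davies--Gaffney--Grigor'yan lemma on graphs. \emph{Math. Ann.} 368 (2017), 1429--1437.

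\bibitem[CFKS87]{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem[CKS87]{CKS} E.~A.~Carlen, S.~Kusuoka and D.~W.~Stroock. Upper bounds for symmetric Markov transition functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 245--287.

\bibitem[Dav87]{Davies87} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem[Dav89]{Davies89} E.~B.~Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem[Dav93]{Davies93} E.~B.~Davies. Large deviations for heat kernels on graphs. \emph{J. London Math. Soc. (2)} 47 (1993), 65--72.

\bibitem[Del99]{Delmotte} T.~Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} 15 (1999), 181--232.

\bibitem[DS84]{DS} E.~B.~Davies and B.~Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.} 59 (1984), 335--395.

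\bibitem[Fol11]{Folz} M.~Folz. Gaussian upper bounds for heat kernels of continuous time simple random walks. \emph{Electron. J. Probab.} 16 (2011), paper no.~62.

\bibitem[GK17]{GK} A.~Grigor'yan and N.~Kajino. Localized upper bounds of heat kernels for diffusions via a multiple Dynkin--Hunt formula. \emph{Trans. Amer. Math. Soc.} 369 (2017), 1025--1060.

\bibitem[Gri94]{Grigoryan} A.~Grigor'yan. Heat kernel upper bounds on a complete non-compact manifold. \emph{Rev. Mat. Iberoamericana} 10 (1994), 395--452.

\bibitem[Gro75]{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem[KL12]{KL} M.~Keller and D.~Lenz. Dirichlet forms and stochastic completeness of graphs and subgraphs. \emph{J. Reine Angew. Math.} 666 (2012), 189--223.

\bibitem[KLW21]{KLW} M.~Keller, D.~Lenz and R.~K.~Wojciechowski. \emph{Graphs and Discrete Dirichlet Spaces}. Springer, 2021.

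\bibitem[KR26a]{KR} M.~Keller and C.~Rose. Gaussian upper bounds for heat kernels on graphs with unbounded geometry. \emph{J. Spectr. Theory} 16 (2026), 709--750. Statements and numbering are quoted from arXiv:2206.04690.

\bibitem[KR26b]{KRb} M.~Keller and C.~Rose. Gaussian upper bounds, volume doubling and Sobolev inequalities on graphs. \emph{J. \'Ec. polytech. Math.} 13 (2026), 965--1005.

\bibitem[Mos64]{Moser} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem[Nas58]{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem[Pan93]{Pang} M.~M.~H.~Pang. Heat kernels of graphs. \emph{J. London Math. Soc. (2)} 47 (1993), 50--64.

\bibitem[Ros24]{Rose24} C.~Rose. Gaussian upper heat kernel bounds and Faber--Krahn inequalities on graphs. arXiv:2410.11715, 2024.

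\bibitem[Ros26]{Rose26} C.~Rose. Gaussian upper bounds for averaged heat semigroups on graphs. arXiv:2609.01098, 2026.

\bibitem[Stu95]{Sturm} K.-T.~Sturm. Analysis on local Dirichlet spaces. II. Upper Gaussian estimates for the fundamental solutions of parabolic equations. \emph{Osaka J. Math.} 32 (1995), 275--312.

\end{thebibliography}
}

\end{document}
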